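\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\HH}{\mathcal{H}}

\title{Optimal State Complexity of Protocols With Leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a population protocol, anonymous finite-state agents interact until they agree on whether their initial configuration satisfies a predicate. We study the number of states needed to decide whether there are at least $n$ input agents. With leaders, $O(\log\log n)$ states suffice for infinitely many $n$, while the best known lower bound is $\Omega((\log\log n)^h)$ for $h<\frac12$. We prove the matching lower bound $\Omega(\log\log n)$. More precisely, a protocol with $d$ states, $\ell$ leaders and interactions among fewer than $m$ agents can only count up to $(\ell+1)\,m^{2^{11d}}$. This is optimal in the three parameters, up to the constant $11$. A bound of the same form holds for the constants needed to describe any stably computed predicate.
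\end{abstract}

\section{Introduction}

Population protocols~\cite{AADFP} model networks of mobile agents with very little memory. Each agent holds a state from a finite set, and agents that meet change their states according to the transitions of a Petri net. Every state carries an opinion. A protocol stably computes a predicate if, on every input, the agents eventually settle on the opinion prescribed by the predicate. The predicates obtained in this way are those of Presburger arithmetic~\cite{AADFP,AAER}.

The \emph{state complexity} of a predicate is the least number of states of a protocol that computes it. The basic test case is the counting predicate $(i\geq n)$, which holds when at least $n$ agents start in state $i$. Blondin, Esparza and Jaax~\cite{BEJ} showed that $O(\log\log n)$ states are enough for infinitely many $n$ if the protocol has a bounded number of auxiliary agents, called leaders. Czerner~\cite{Czerner} later obtained the same bound without leaders.

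The first lower bounds are due to Czerner and Esparza~\cite{CE}. With leaders, their bound is an inverse Ackermann function. For leaderless protocols with $d$ states, Czerner, Esparza and Leroux~\cite{CEL} proved $n\leq 2^{(2d+2)!}$. For protocols with $\ell$ leaders and interaction-width $w$, Leroux~\cite{Leroux} proved
$$n\leq (4+4w+2\ell)^{d^{(d+2)^2}}.$$
This result is sometimes quoted as a $\log\log n$ lower bound, but what it gives is $\Omega((\log\log n)^h)$ for $h<\frac12$, and the exact order was left open in~\cite{Leroux}. To our knowledge it has not been improved since. The recent $\Omega(\log n)$ bound of~\cite{Bankhamer} is for the different setting of weakly fair schedulers.

\medskip
\noindent\textbf{Main result.}
We prove that $n\leq(\ell+1)\,m^{2^{11d}}$ whenever the interaction-width is less than $m$. Hence $\Omega(\log\log n)$ states are necessary, even with $n^{1-\varepsilon}$ leaders. For $\ell=0$, this also removes the factorial from the bound of~\cite{CEL}. We give protocols that match our bound in $d$, $\ell$ and $m$ simultaneously, and we extend the bound to arbitrary predicates.

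The overall plan comes from~\cite{Leroux}. One first moves to a configuration that is bottom on some of the states. One then extracts, from a long execution, a few cycles that turn extra input agents into harmless ones. We also use the thin configurations with which K\"unnemann et al.~\cite{KMSSW} sharpened Rackoff's coverability bound~\cite{Rackoff}. This tool alone does not remove the square root, because executing the cycles as in~\cite{Leroux} takes up to $d$ nested Rackoff-style arguments. Our new idea is not to execute them. We build instead two short executions whose \emph{difference} is the required sum of cycles. Such pairs, which we call forks, can be built by an induction that halves the number of states at each step.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:protocols} presents the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:stable} and~\ref{sec:bottom} apply thin configurations to stable and to bottom configurations. Section~\ref{sec:forks}, on forks, is the core of the paper. The main theorem is proved in Section~\ref{sec:main} and extended to all predicates in Section~\ref{sec:general}. The matching protocols are built in Section~\ref{sec:large}.

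\section{Protocols}\label{sec:protocols}

We use the protocols of finite interaction-width of~\cite{Leroux}, which may have leaders and may create or destroy agents.

Let $P$ be a finite set of \emph{states}. A \emph{vector} is an element $u$ of $\Z^P$, and a \emph{configuration} is an element of $\N^P$. We put $|u|=\sum_p|u(p)|$ and $\norm{u}=\max_p|u(p)|$, and we write $u|_X$ for the restriction of $u$ to $X\subseteq P$. Vectors indexed by a subset of $P$ are extended by zeros, and a state is identified with its unit vector.

A \emph{transition} is a pair $t=(t^-,t^+)$ of configurations. Its \emph{displacement} is $\Delta(t)=t^+-t^-$, and $\Delta$ is extended additively to words. A \emph{Petri net} $T$ is a finite set of transitions. Its \emph{interaction-width} is the largest of the numbers $|t^-|$ and $|t^+|$ for $t\in T$.

We often enforce nonnegativity only on a set $X\subseteq P$. An \emph{$X$-run} labeled by $\sigma=t_1\cdots t_r\in T^*$ is a sequence of vectors $\alpha_0,\ldots,\alpha_r$ such that $\alpha_0\geq0$ on $X$ and, for every $j\geq1$, we have $\alpha_{j-1}\geq t_j^-$ on $X$ and $\alpha_j=\alpha_{j-1}+\Delta(t_j)$. We write $\alpha_0\xrightarrow{\sigma}_X\alpha_r$. All vectors of an $X$-run are nonnegative on $X$, and an $X$-run is a $Y$-run for every $Y\subseteq X$. The $P$-runs are the ordinary executions, and \emph{reachability} refers to them.

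A \emph{protocol} is a tuple $(P,T,\rho_L,I,\gamma)$ where $T$ is a Petri net, $\rho_L$ is the configuration of \emph{leaders}, $I\subseteq P$ is the set of \emph{initial states}, and $\gamma:P\to\{0,\star,1\}$ is the \emph{output function}. It is \emph{conservative} if $|t^-|=|t^+|$ for all $t\in T$.

For $F\subseteq P$, a configuration is \emph{$F$-stabilized} if all configurations reachable from it vanish outside $F$. Let $S_0$ be the set of $\gamma^{-1}(0)$-stabilized configurations. Let $S_1$ be the set of $\gamma^{-1}(1)$-stabilized configurations from which the zero configuration is not reachable. The protocol \emph{stably computes} $\phi:\N^I\to\{0,1\}$ if, for every input $x\in\N^I$, every configuration reachable from $\rho_L+x$ can reach $S_{\phi(x)}$. The sets $S_0$ and $S_1$ are disjoint and closed under reachability. Therefore two inputs that reach a common configuration have the same value under $\phi$.

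\medskip
Throughout, $d=|P|\geq1$, $\ell=|\rho_L|$, and $m\geq2$ is an integer larger than the interaction-width. The next lemma follows by induction on $|\sigma|$.

\begin{lemma}\label{lem:lift}
Let $\alpha\xrightarrow{\sigma}_Y\beta$.
\begin{itemize}
\item (Monotonicity) If $u\geq0$ on $Y$, then $\alpha+u\xrightarrow{\sigma}_Y\beta+u$.
\item (Lifting) If $Y\subseteq X$ and $\alpha(p)\geq(m-1)|\sigma|$ for all $p\in X\setminus Y$, then $\alpha\xrightarrow{\sigma}_X\beta$, and $\beta(p)\geq\alpha(p)-(m-1)|\sigma|$ for these $p$.
\end{itemize}
\end{lemma}

\section{State Complexity of Protocols}\label{sec:results}

For $n\geq 1$, the \emph{counting predicate} $(i\geq n)$ has $I=\{i\}$ and holds on $x$ exactly when $x(i)\geq n$.

\begin{theorem}\label{thm:main}
If a protocol with $d$ states, $\ell$ leaders and interaction-width less than $m$ stably computes $(i\geq n)$, then
$$n\leq(\ell+1)\,m^{2^{11d}}.$$
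\end{theorem}

\begin{corollary}
Fix $\varepsilon>0$. A protocol that stably computes $(i\geq n)$ with $\ell\leq n^{1-\varepsilon}$ and $\log_2m\leq(\log_2n)^{1-\varepsilon}$ has $\Omega(\log\log n)$ states.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives $2^{11d}\geq\log_m\frac{n}{\ell+1}\geq(\varepsilon\log_2n-1)/(\log_2n)^{1-\varepsilon}$.
\end{proof}

For a bounded number of leaders and a bounded interaction-width, this matches the protocols of~\cite{BEJ,Czerner}. The next theorem shows that the dependence on $\ell$ and $m$ is also the right one.

\begin{theorem}\label{thm:large}
Let $\ell\geq1$, $D\geq2$ and $k\geq0$. There is a conservative protocol with $10k+13$ states, $\ell$ leaders and interaction-width $D+1$ that stably computes $(i\geq n)$ for some $n\geq\ell D^{2^k}$.
\end{theorem}

So, for $\ell\geq1$, $m\geq4$ and large $d$, the largest computable threshold is $\ell\cdot m^{2^{\Theta(d)}}$. The upper bound is not specific to counting.

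\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. If a protocol with $d$ states, $\ell$ leaders and interaction-width less than $m$ stably computes $\phi$, then $\phi$ is a Boolean combination of constraints $a\cdot x\geq c$ and $x(p)\equiv r\pmod q$ with integer parameters such that
$$\norm{a},\,q\leq m^{2^{Cd}}\qquad\text{and}\qquad|c|\leq(\ell+1)\,m^{2^{Cd}}.$$
\end{theorem}

In particular $\phi$ is definable in Presburger arithmetic. For finite interaction-width, this answers the question raised in~\cite[Remark~1]{Leroux}.

\section{Small Stable Configurations}\label{sec:stable}

In this section we show that agents can be added to the crowded states of a stabilized configuration. This is known~\cite{CE,Leroux}, but we need the sharper bound that follows from~\cite{KMSSW}. Lemmas~\ref{lem:thin} and~\ref{lem:cover} are taken from that paper, and we prove them in our notation.

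Fix an integer $M\geq m$ and let $L_j=M^{4^j}$. Let $J\subseteq P$ have $k\geq1$ elements. A vector $\alpha$ that is nonnegative on $J$ is \emph{thin on $J$} if $J$ can be enumerated as $p_1,\ldots,p_k$ so that $\alpha(p_j)<ML_{j-1}$ for all $j$.

\begin{lemma}\label{lem:thin}
The vectors that are thin on $J$ have at most $(L_k-L_{k-1})/M$ distinct restrictions to $J$. If $\alpha$ is nonnegative and not thin on $J$, there is $J_1\subsetneq J$ such that $\alpha\geq ML_{|J_1|}$ on $J\setminus J_1$.
\end{lemma}
\begin{proof}
There are at most $c_k=k!\prod_{j=1}^kML_{j-1}$ restrictions. We have $Mc_0=L_0$. If $Mc_{k-1}\leq L_{k-1}$, then
$$Mc_k+L_{k-1}\leq(k+1)ML_{k-1}^2\leq L_{k-1}^4=L_k,$$
because $k+1$ and $M$ are both at most $L_{k-1}$. The first claim follows by induction. For the second, enumerate $J$ by nondecreasing values of $\alpha$. Some $j$ satisfies $\alpha(p_j)\geq ML_{j-1}$, and we take $J_1=\{p_1,\ldots,p_{j-1}\}$.
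\end{proof}

\begin{lemma}\label{lem:cover}
Let $p\in J$. If some $J$-run from $\alpha$ ends in a vector that is positive on $p$, then there is one of length at most $m^{4^{|J|}}$.
\end{lemma}
\begin{proof}
Take $M=m$ and use induction on $k=|J|$. The vectors of a shortest such run have distinct restrictions to $J$. If they are all thin, we are done. Otherwise the first one that is not thin, say $\delta$, occurs after at most $L_k-L_{k-1}$ steps. Let $J_1$ be given by Lemma~\ref{lem:thin} for $\delta$. If $p\notin J_1$, then $\delta(p)>0$ and we are done. If $p\in J_1$, induction gives a $J_1$-run from $\delta$ of length at most $L_{|J_1|}\leq L_{k-1}$ that makes $p$ positive. It lifts to a $J$-run.
\end{proof}

Let $h=m^{4^d+1}$. For a configuration $\mu$, let $R(\mu)=\{p\in P\mid\mu(p)<h\}$.

\begin{lemma}\label{lem:stable}
If $\mu$ is $F$-stabilized and $\eta$ is a configuration that vanishes on $R(\mu)$, then $\mu+\eta$ is $F$-stabilized.
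\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{lem:cover}, a word $\sigma$ of length at most $m^{4^d}$ leads from $\mu+\eta$ to a configuration that is positive on some $p\notin F$. Since $\mu$ and $\mu+\eta$ agree on $R(\mu)$, the word $\sigma$ labels an $R(\mu)$-run from $\mu$, and this run lifts to a $P$-run. Now $\mu(p)=0$, so $\eta(p)=0$, and the run from $\mu$ also makes $p$ positive. This is a contradiction.
\end{proof}

\section{Bottom Configurations}\label{sec:bottom}

Let $Q\subseteq P$ and let $\alpha$ be nonnegative on $Q$. The graph $G_Q(\alpha)$ has as vertices the restrictions $\beta|_Q$ of the vectors $\beta$ reached from $\alpha$ by $Q$-runs. It has an edge labeled $t$ from $\beta|_Q$ to $\beta'|_Q$ whenever $\beta\xrightarrow{t}_Q\beta'$.

Following~\cite{Leroux}, we call $\alpha$ \emph{$(Q,s)$-bottom} if $G_Q(\alpha)$ is strongly connected and has at most $s$ vertices. In that case every vector reached from $\alpha$ by a $Q$-run has the same graph, and so is $(Q,s)$-bottom too. Every vector is $(\emptyset,s)$-bottom for all $s\geq1$.

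The next lemma says that a short run can make every state either large or part of a bottom set. The size of the new graph depends only on the number of states added to that set.

\begin{lemma}\label{lem:separate}
Let $M\geq m$, let $\alpha$ be $(Q,M)$-bottom, and let $J\subseteq P\setminus Q$ be such that $\alpha\geq0$ on $J$. There are a set $J'\subseteq J$ and a run $\alpha\xrightarrow{\sigma}_{Q\cup J}\beta$ such that:
\begin{itemize}
\item $|\sigma|\leq M^{4^{|J|}}$;
\item $\beta$ is $(Q\cup J',M^{4^{|J'|}})$-bottom;
\item $\beta\geq M$ on $J\setminus J'$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $k=|J|$. For $k=0$ the empty run works, so let $k\geq1$. By Lemma~\ref{lem:thin}, at most $L_k-L_{k-1}$ vertices of $G_{Q\cup J}(\alpha)$ are thin on $J$. If all vertices are thin, we follow a shortest path to a bottom strongly connected component and take $J'=J$.

Otherwise a $(Q\cup J)$-run of length at most $L_k-L_{k-1}$ leads to a vector $\delta$ that is not thin on $J$. Let $J_1\subsetneq J$ be given by Lemma~\ref{lem:thin}, and let $L=L_{|J_1|}\leq L_{k-1}$. Induction applied to $\delta$ and $J_1$ gives a set $J'\subseteq J_1$ and a $(Q\cup J_1)$-run of length at most $L$ from $\delta$ to a vector $\beta$. Since $\delta\geq ML$ on $J\setminus J_1$, this run lifts to a $(Q\cup J)$-run, and $\beta\geq ML-(m-1)L\geq M$ on $J\setminus J_1$.
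\end{proof}

\section{Forks}\label{sec:forks}

Let $\alpha$ be $(Q,s)$-bottom with $s\geq m$. A \emph{cycle vector} of $G_Q(\alpha)$ is a vector $\Delta(\theta)$ or $-\Delta(\theta)$, where $\theta$ labels a simple cycle of that graph. Cycle vectors vanish on $Q$ and have norm $\norm{\cdot}$ less than $s^2$. From now on we let
$$N=m^{256^{d-1}}.$$
Note that $N\geq m\geq2$ and $N\geq d$. The aim of this section is the following theorem on Petri nets.

\begin{theorem}\label{thm:extract}
Let $X\subsetneq P$, let $\rho$ be a configuration, let $w\geq1$ be an integer, and let $K=(wN^3)^{d+1}$. There are a set $Q\subseteq X$ and a $(Q,N)$-bottom vector $\alpha$ with the following property. If $u$ is a sum of at most $w$ cycle vectors of $G_Q(\alpha)$ and $u\geq0$ on $X$, then there is an $X$-run of length at most $K$ from $\rho$ to $\alpha+u$. In particular this holds for $u=0$.
\end{theorem}

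We start with a classical splitting argument, which in dimension one goes back at least to Lambert~\cite{Lambert}. It plays the role that Pottier's bound plays in~\cite{CEL,Leroux}.

\begin{lemma}\label{lem:split}
Let $s\geq2$, let $J\subseteq P$ and let $k=|J|$. Consider a finite family of vectors of norm $\norm{\cdot}$ at most $s^2$ whose sum vanishes on $J$. It can be partitioned into blocks of at most $s^{3\cdot2^k}$ vectors, each with a sum that vanishes on $J$.
\end{lemma}
\begin{proof}
Consider first a family of integers in $[-D,D]$ with sum zero. Put each zero in its own block. List the other integers by choosing a negative one when the current partial sum is positive, and a positive one otherwise. All partial sums lie in $\{-D+1,\ldots,D\}$. If there are more than $2D$ integers, two of the first $2D+1$ partial sums are equal, and we can remove a zero-sum block of at most $2D$ integers. Repeating this partitions the family into zero-sum blocks of size at most $2D$.

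Now treat the states of $J$ one at a time, starting from singleton blocks. If the current blocks have size at most $c$, apply the above to the values of their sums on the next state, with $D=cs^2$. The merged blocks have size at most $2s^2c^2$. After $k$ steps the size is at most $(2s^2)^{2^k-1}\leq s^{3\cdot2^k}$.
\end{proof}

A \emph{$Y$-fork} from $\alpha$ with \emph{offset} $u$ is a pair of runs
$$\alpha\xrightarrow{\sigma}_Y\beta\qquad\text{and}\qquad\alpha\xrightarrow{\tau}_Y\beta+u.$$
The first run is its \emph{main branch}, and its \emph{length} is $\max(|\sigma|,|\tau|)$. Forks can be chained. Suppose that $u\geq0$ on $Y$ and that there is a $Y$-fork from $\beta$ with offset $u'$. By monotonicity, concatenating corresponding branches gives a $Y$-fork from $\alpha$ with offset $u+u'$.

Given $Q$, $s$ and $J\subseteq P\setminus Q$, an \emph{escape} is a $(Q\cup J)$-run that ends in a $(Q\cup J',s^{256^{|J'|}})$-bottom vector for some nonempty $J'\subseteq J$.

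\begin{lemma}\label{lem:fork}
Let $s\geq m$, let $\alpha$ be $(Q,s)$-bottom, and let $J\subseteq P\setminus Q$ be such that $\alpha\geq0$ on $J$. Put $k=|J|$ and $\lambda_k=s^{2\cdot64^k}$. Let $u$ be a sum of at most $w$ cycle vectors of $G_Q(\alpha)$ such that $u\geq0$ on $J$. Then there is from $\alpha$ an escape of length at most $w\lambda_k$, or a $(Q\cup J)$-fork with offset $u$ of length at most $w\lambda_k$.
\end{lemma}
\begin{proof}
We use induction on $k$, for all $\alpha$, $u$ and $w$.

Let $k=0$, and let $\theta$ label a simple cycle. By strong connectivity, a word $\sigma$ of length less than $s$ leads from $\alpha|_Q$ to the first vertex of the cycle. The words $\sigma$ and $\sigma\theta$ form a $Q$-fork of length less than $2s\leq\lambda_0$. Its offset is $\Delta(\theta)$ or $-\Delta(\theta)$, depending on which word is the main branch. Chaining at most $w$ such forks proves the claim.

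Let $k\geq1$. To the cycle vectors that make up $u$, add $u(p)$ copies of the vector $-p$ for each $p\in J$, and apply Lemma~\ref{lem:split}. This writes $u$ as a sum of at most $w$ \emph{pieces}. Each piece is nonnegative on $J$ and is a sum of at most $s^{3\cdot2^k}$ cycle vectors. It suffices to find, for a single piece $u'$, an escape or a fork with offset $u'$ of length at most $\lambda_k$. Indeed, we can then handle the pieces one after the other along the main branches, which do not change the graph $G_Q(\alpha)$, and stop if an escape occurs.

Apply Lemma~\ref{lem:separate} with $M=s^{3\cdot8^k}$. We get a set $J'\subseteq J$ and a run $\alpha\xrightarrow{\sigma}_{Q\cup J}\beta$ with $|\sigma|\leq s^{3\cdot32^k}\leq\lambda_k$. Let $j=|J'|$.

Suppose that $2j>k$. Then $J'$ is nonempty and $k\leq2j-1$, so
$$M^{4^j}\leq s^{3\cdot8^{2j-1}\cdot4^j}\leq s^{256^j}.$$
Hence this run is an escape.

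Suppose that $2j\leq k$. Then $j<k$, and we apply the induction hypothesis to $\beta$, $J'$ and $u'$. It gives an escape for $J'$, or a $(Q\cup J')$-fork with offset $u'$, of length at most
$$s^{3\cdot2^k}\lambda_j\leq s^{3\cdot2^k+2\cdot8^k}\leq M/s.$$
The last inequality uses $3\cdot2^k+1\leq8^k$. Since $\beta\geq M$ on $J\setminus J'$ and $s\geq m$, the runs involved lift to $(Q\cup J)$-runs. Prefixing them with $\sigma$ gives an escape or a fork from $\alpha$ of length at most $s^{3\cdot32^k}+s^{3\cdot8^k}\leq s^{4\cdot32^k}\leq\lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extract}]
We build an $X$-run from $\rho$ in stages. Each stage starts from a $(Q,s)$-bottom vector with $Q\subseteq X$ and $s=m^{256^{|Q|}}$. The first stage starts from $\rho$ with $Q=\emptyset$. Let $J=X\setminus Q$. Since $|X|\leq d-1$, we have $s\leq N$ and $\lambda_{|J|}\leq N^2$.

Let $u_1,\ldots,u_r$ be all the vectors that are nonnegative on $X$ and are sums of at most $w$ cycle vectors of the current graph. Their norms are less than $wN^2$, so $r\leq(2wN^2)^d$. Apply Lemma~\ref{lem:fork} to $u_1,\ldots,u_r$ in turn, each time from the end of the previous main branch. If an escape with set $J'$ occurs, follow it and start a new stage with $Q\cup J'$. This is allowed because $s^{256^{|J'|}}=m^{256^{|Q\cup J'|}}$.

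The set $Q$ grows at each new stage, so there are at most $d$ stages and the last one has no escape. Let $\alpha$ be the end of its last main branch. Replace the main branch of the fork for $u_j$ by its other branch, and keep the rest of the word unchanged. By monotonicity, this gives an $X$-run from $\rho$ to $\alpha+u_j$. Its length is at most $d\,(2wN^2)^d\,wN^2\leq K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Consider a protocol that stably computes a predicate $\phi$. The two lemmas below allow several initial states, since we use them again in Section~\ref{sec:general}. For Theorem~\ref{thm:main}, only the case $I'=I=\{i\}$ is needed.

Fix a nonempty set $I'\subseteq I$, a partial input $y\in\N^{I\setminus I'}$ and an integer $w\geq1$. Apply Theorem~\ref{thm:extract} to $X=P\setminus I'$, $\rho=\rho_L+y$ and $w$. This gives $K$, $Q$ and $\alpha$, and cycle vectors now refer to $G_Q(\alpha)$. Put
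$$b=N^{3\cdot2^d}\qquad\text{and}\qquad B=b\,(|\rho|+N^3K).$$

Let $R\subseteq P$. A vector $v\in\N^{I'}$ is \emph{$(R,c)$-absorbable} if there is a sum $u$ of at most $c$ cycle vectors such that $u+v$ is a configuration that vanishes on $R$. Let $V_R$ be the set of $(R,b)$-absorbable vectors $v$ with $|v|\leq b$. A sum of $c$ elements of $V_R$ is $(R,cb)$-absorbable.

We say that $R$ is a \emph{type} of $x\in\N^{I'}$ if $x$ is the sum of a vector $x_0\in\N^{I'}$ with $|x_0|\leq B$ and of finitely many elements of $V_R$, repetitions allowed.

\begin{lemma}\label{lem:type}
Let $x\in\N^{I'}$ and let $u$ be a sum of cycle vectors. If there is a $P$-run from $\alpha+u+x$ to $\mu$, then $R(\mu)$ is a type of $x$.
\end{lemma}
\begin{proof}
Let $R=R(\mu)$. The vector $\alpha+u+x$ agrees with $\alpha$ on $Q$, so the run induces a path of $G_Q(\alpha)$. Decompose this path into simple cycles and a path of length less than $N$, and let $e$ be the displacement of the latter. Then $\mu=\alpha+x+a_1+\cdots+a_r+e$, where $a_1,\ldots,a_r$ are cycle vectors, including those of $u$. With $z=\alpha+e-\mu|_R$, this reads
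$$x+a_1+\cdots+a_r-\mu|_{P\setminus R}+z=0.$$
The vector $\alpha$ is reached from $\rho$ in at most $K$ steps. Since $h\leq N^5$ and $K\geq N^6$, we get
$$|z|\leq|\rho|+2mK+2mN+dh\leq|\rho|+(N^2+2)K\leq|\rho|+N^3K.$$

Write each of $x$, $-\mu|_{P\setminus R}$ and $z$ as a shortest sum of signed unit vectors. Apply Lemma~\ref{lem:split}, with $s=N$ and $J=P$, to the family formed by these unit vectors and the $a_j$. We obtain zero-sum blocks of size at most $b$.

At most $|z|$ blocks contain a unit vector of $z$. The unit vectors of $x$ in those blocks add up to a vector $x_0$ with $|x_0|\leq b|z|\leq B$. In any other block, the unit vectors of $x$ and the cycle vectors add up to a configuration that vanishes on $R$. So the unit vectors of $x$ in that block add up to an element of $V_R$.
\end{proof}

\begin{lemma}\label{lem:pump}
Let $x,v\in\N^{I'}$ with $x\geq mK$ on $I'$. Assume that $v$ is $(R,w)$-absorbable for every $R$ that is a type of $x$ or of $x+v$. Then $\phi(y+x+v)=\phi(y+x)$.
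\end{lemma}
\begin{proof}
When we add $x$ or $x+v$ to the runs of Theorem~\ref{thm:extract}, they lift to $P$-runs. In particular $\rho+x$ reaches $\alpha+x$. Let $j=\phi(y+x)$. Then $\alpha+x$ reaches some $\mu\in S_j$, and $R(\mu)$ is a type of $x$ by Lemma~\ref{lem:type}.

So there is a sum $u$ of at most $w$ cycle vectors such that $\eta=u+v$ is a configuration that vanishes on $R(\mu)$. As $v$ vanishes on $X$, we have $u\geq0$ on $X$. Hence $\rho+x+v$ reaches $\alpha+u+x+v=\alpha+x+\eta$, which reaches $\mu+\eta$. By Lemma~\ref{lem:stable}, $\mu+\eta$ is $\gamma^{-1}(j)$-stabilized.

Suppose that $\phi(y+x+v)\neq j$. Then $\mu+\eta$ reaches a configuration of $S_{1-j}$, which can only be the zero configuration. By Lemma~\ref{lem:type}, $R(0)=P$ is then a type of $x+v$. So $v$ is $(P,w)$-absorbable, which means that $-v$ is a sum of at most $w$ cycle vectors. By Theorem~\ref{thm:extract}, $\rho+x+v$ reaches $\alpha+x$. The two inputs reach a common configuration, which is a contradiction.
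\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $I'=I=\{i\}$ and $w=N^{5\cdot4^d}$, and identify $\N^I$ with $\N$. For every $R\subseteq P$ such that $V_R$ contains a positive number, choose one such number $v_R\leq b$. Let $\pi\geq1$ be the product of the chosen numbers. Then $\pi\leq b^{2^d}$, so $b\pi\leq w$. For each of these sets $R$, the number $\pi$ is a sum of $\pi/v_R$ copies of $v_R$, and is therefore $(R,w)$-absorbable.

Let $x>B$, so that $x\geq mK$. If $R$ is a type of $x$ or of $x+\pi$, then $V_R$ contains a positive number. Lemma~\ref{lem:pump} gives
\begin{equation}\label{eq:period}
\phi(x+\pi)=\phi(x)\qquad\text{for all }x>B.
\end{equation}
For the predicate $(i\geq n)$ we have $\phi(n-1)=0$ and $\phi(n-1+\pi)=1$. Hence $n\leq B+1$.

Finally, $K=N^{(5\cdot4^d+3)(d+1)}\leq N^{6\cdot8^d}$ and $3\cdot2^d+3+6\cdot8^d<8^{d+1}$. It follows that
$$n\leq b\ell+bN^3K+1\leq(\ell+1)N^{8^{d+1}}\leq(\ell+1)\,m^{2^{11d}}.\qedhere$$
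\end{proof}

\begin{remark}
Property~\eqref{eq:period} holds for every predicate with one initial state, and $\pi\leq m^{2^{11d}}$ whatever the leaders are. So, with bounded interaction-width, divisibility by $n$ needs $\Omega(\log\log n)$ states for any number of leaders.
\end{remark}

\section{Arbitrary Predicates}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. As in~\cite{AAER}, we combine pumping with the geometry of cones. For $D\geq1$ let $D^*=d!\,D^d$. We use two standard facts in dimension at most $d$, which rest on Cramer's rule (see~\cite[Chapters 7 and 10]{Schrijver}).
\begin{itemize}
\item[(C1)] A cone generated by integer vectors of norm at most $D$ is defined by inequalities $a\cdot v\geq0$ with $a$ integral and $\norm{a}\leq D^*$. Conversely, a cone defined by such inequalities with $\norm{a}\leq D$ is generated by integer vectors of norm at most $D^*$.
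\item[(C2)] Given linearly independent integer vectors of norm at most $D$, there is an integer $1\leq q\leq D^*$ such that $qv$ is an integer combination of them for every integer vector $v$ in their span. If $\norm{v}\leq D$, the coefficients are at most $D^*$ in absolute value.
\end{itemize}
With $b$ as in Section~\ref{sec:main}, let $H_1=b^*$, $H_2=H_1^*$, $H_3=H_2^*$, and
$$w=db\,H_3^{d2^d+1},\qquad K=(wN^3)^{d+1},\qquad\Gamma=2d^2bH_1^2H_2N^3K.$$
All these numbers, and $\Gamma^{d+1}$ too, are bounded by $m^{2^{O(d)}}$. Let $\HH=\{a\in\Z^I\mid\norm{a}\leq H_1\}$.

Consider two inputs $x$ and $x'$ that are congruent modulo every $q\leq w$. Assume also that they satisfy the same constraints $a\cdot x\geq c$ with $a\in\HH$ and $|c|\leq(\ell+1)\Gamma^{d+1}+1$. It suffices to prove that $\phi(x)=\phi(x')$.

\medskip
\noindent\emph{Small and large linear forms.}
Let $W_j$ be the span of the $a\in\HH$ with $|a\cdot x|\leq(\ell+1)\Gamma^j$. These spaces increase with $j$, so $W_j=W_{j+1}$ for some $j\leq d$. For this $j$, put $W=W_j$ and $\theta=(\ell+1)\Gamma^j$, and let $\HH^+=\{a\in\HH\mid a\cdot x>\Gamma\theta\}$. Every $a\in\HH$ belongs to $W$, to $\HH^+$ or to $-\HH^+$.

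The space $W$ has a basis of vectors $a\in\HH$ with $|a\cdot x|\leq\theta$. By Cramer's rule, there is a rational vector $z$ with $\norm{z}\leq H_2\theta$ and $x-z\in W^\perp$. Put $\theta'=dH_1H_2\theta<\Gamma\theta$, so that $|a\cdot z|\leq\theta'$ for all $a\in\HH$. In particular $|a\cdot x|\leq\theta'$ for $a\in\HH\cap W$. The assumption on $x'$ gives $x-x'\in W^\perp$, and $a\cdot x'>\Gamma\theta$ for all $a\in\HH^+$.

Let $I'$ be the set of $p\in I$ with $x(p)>\Gamma\theta$. The other unit vectors lie in $W$. So $x$ and $x'$ have the same restriction $y$ to $I\setminus I'$, and $\norm{y}\leq\theta'$. If $I'$ is empty, then $x=x'$. Otherwise we use Section~\ref{sec:main} with these $I'$, $y$ and $w$. We have $|\rho|\leq2d\theta'$, hence
$$H_1B\leq H_1b\cdot2d\theta'\cdot N^3K=\Gamma\theta\qquad\text{and}\qquad mK\leq\Gamma\theta.$$

\medskip
\noindent\emph{A cone of pumping directions.}
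Let $F$ be the cone of the $v\in W^\perp$ such that $a\cdot v\geq0$ for all $a\in\HH^+$. Its elements are nonnegative and vanish outside $I'$. The vector $x-z$ satisfies all these inequalities strictly, so $F$ spans $W^\perp$. By (C1), $F$ contains a basis $v_1,\ldots,v_r$ of $W^\perp$ made of integer vectors of norm at most $H_2$.

Call $R\subseteq P$ \emph{good} if $F$ is contained in the cone generated by $V_R$. Let $R$ be good and let $t\leq r$. By Carath\'eodory's theorem and (C2), there is an integer $1\leq q_{R,t}\leq H_3$ such that $q_{R,t}v_t$ is a sum of at most $dH_3$ elements of $V_R$. Let $\pi\leq H_3^{d2^d}$ be the product of all the $q_{R,t}$. Then every $\pi v_t$ is $(R,w)$-absorbable for every good $R$.

\medskip
\noindent\emph{Connecting $x$ and $x'$.}
Let $Y=\{x,x'\}+\N\pi v_1+\cdots+\N\pi v_r$. Every $\xi\in Y$ agrees with $y$ outside $I'$ and satisfies $a\cdot\xi>\Gamma\theta$ for all $a\in\HH^+$. In particular $\xi\geq mK$ on $I'$.

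We claim that every type $R$ of $\xi|_{I'}$ is good. By (C1), the cone generated by $V_R$ is defined, in the space indexed by $I'$, by inequalities $a\cdot v\geq0$ with $a\in\HH$ vanishing outside $I'$. For such an $a$, the definition of types gives $a\cdot\xi\geq-H_1B\geq-\Gamma\theta$. So $a\notin-\HH^+$. Thus $a\in W$ or $a\in\HH^+$, and in both cases $a\cdot v\geq0$ for all $v\in F$. This proves the claim.

Lemma~\ref{lem:pump} now gives $\phi(\xi+\pi v_t)=\phi(\xi)$ for all $\xi\in Y$ and all $t$. Let $q\leq H_3$ be given by (C2) for $v_1,\ldots,v_r$. Since $q\pi\leq w$, the vector $(x-x')/(q\pi)$ is integral, and it lies in $W^\perp$. Hence $x-x'=\sum_tc_t\pi v_t$ for some integers $c_t$. Therefore
$$x+\sum_t\max(-c_t,0)\,\pi v_t=x'+\sum_t\max(c_t,0)\,\pi v_t,$$
and so $\phi(x)=\phi(x')$. This proves Theorem~\ref{thm:general}.

\section{Protocols With Large Thresholds}\label{sec:large}

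In this section we prove Theorem~\ref{thm:large}. We use Lipton's repeated squaring~\cite{Lipton} in a reversible form, an idea due to Mayr and Meyer~\cite{MM} that was brought to protocols in~\cite{BEJ}.

We write $\alpha\lr\beta$ for the two transitions $(\alpha,\beta)$ and $(\beta,\alpha)$. Consider a Petri net made of such pairs, with $\alpha$ and $\beta$ nonzero. Suppose that it has distinguished states $\st s,\st f,\st g,\st h$ and contains the pair $\st g\lr\st h$, called the \emph{tick}. The \emph{count} of a run is the number of uses of $(\st g,\st h)$ minus the number of uses of $(\st h,\st g)$. The net is a \emph{timer of duration $E$} if:
\begin{itemize}
\item[(T1)] some run from $\st s$ to $\st f$ does not use $(\st h,\st g)$;
\item[(T2)] for every run from $\st s$ to a configuration $\beta$ with count $\nu$, $\beta(\st s)>0$ implies $(\beta,\nu)=(\st s,0)$, and $\beta(\st f)>0$ implies $(\beta,\nu)=(\st f,E)$.
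\end{itemize}

\begin{lemma}
For $D\geq2$ and $k\geq0$ there is a timer of duration $D^{2^k}$ with $10k+7$ states and interaction-width $D+1$.
\end{lemma}
\begin{proof}
For $k=0$, take
$$\st s\lr\st q+D\st u,\qquad\st q+\st u\lr\st g,\qquad\st g\lr\st h,\qquad\st h\lr\st q+\st v,\qquad\st q+D\st v\lr\st f.$$
Both properties hold because every configuration reachable from $\st s$ that contains $\st q$ equals $\st q+(D-\nu)\st u+\nu\st v$, where $\nu$ is the count.

Given a timer of duration $E$, we build one of duration $E^2$. Add ten states $\st S$, $\st F$, $\st G$, $\st H$, $\st W$, $\st Q_1$, $\st Q_2$, $\st Q_3$, $\st U$, $\st V$. Remove the old tick, and add the new tick $\st G\lr\st H$ together with
$$\begin{array}{lll}
\st S\lr\st Q_1+\st s,&\st Q_1+\st g\lr\st Q_1+\st h+\st U,&\st Q_1+\st f\lr\st W,\\
\st W+\st U\lr\st Q_2+\st s+\st V,\quad&\st Q_2+\st g\lr\st G,\quad\st H\lr\st Q_2+\st h,\quad&\st Q_2+\st f\lr\st W,\\
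\st W\lr\st Q_3+\st s,&\st Q_3+\st g+\st V\lr\st Q_3+\st h,&\st Q_3+\st f\lr\st F.
\end{array}$$
The new distinguished states are $\st S,\st F,\st G,\st H$. For (T1), run the old timer once with $\st Q_1$, then $E$ times with $\st Q_2$, then once with $\st Q_3$.

For (T2), read $\st G$ as $\st Q_2+\st g$ and $\st H$ as $\st Q_2+\st h$. Let $\beta$ range over the configurations that the old timer reaches from $\st s$, with count $\nu$. Every run from $\st S$ with count $\nu'$ ends in one of the following forms, where $a,c\in\N$:
$$\begin{array}{lll}
\st S&&\nu'=0\\
\st Q_1+\beta+a\st U+c\st V\quad&a+c=\nu&\nu'=cE\\
\st W+a\st U+c\st V&a+c=E&\nu'=cE\\
\st Q_2+\beta+a\st U+c\st V&a+c=E&\nu'=(c-1)E+\nu\\
\st Q_3+\beta+a\st U+c\st V&a+c=E-\nu\quad&\nu'=(E-a)E\\
\st F&&\nu'=E^2.
\end{array}$$
Indeed, each transition preserves this list in both directions. For the new transitions that consume $\st s$ or $\st f$, this uses (T2) for the old timer, which gives $(\beta,\nu)=(\st s,0)$ or $(\beta,\nu)=(\st f,E)$. For the others it is immediate. The list implies (T2).
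\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take a timer of duration $E=D^{2^k}$ and add six states $i,\bar i,\st z,\bar{\st z},\st a,\st e$. Replace the tick by $\st g+i\lr\st h+\st z$. Make every other timer transition conservative by adding copies of $i$ to its smaller side. We call these transitions \emph{timer steps}. Add the one-way transitions
$$\st f\to\st e,\qquad\st e+\st a\to\st s+\st z,\qquad\st e+p\to\st e+\bar p,\qquad\st s+\bar p\to\st s+p\qquad(p\in\{i,\st z\}).$$
The leaders are $\st s+(\ell-1)\st a$. The states $\st e,\bar i,\bar{\st z}$ have output $1$, and all others have output $0$.

An execution on input $x\in\N$ consists of at most $\ell$ \emph{rounds}. The first round starts at once, each later one starts with $\st e+\st a\to\st s+\st z$, and a round is completed by $\st f\to\st e$. By (T2), whenever $\st s$ is populated in round $r$, the configuration is, up to bars,
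$$\kappa_r(x)=\st s+(\ell-r)\,\st a+(r-1)(E+1)\,\st z+\bigl(x-(r-1)E\bigr)\,i.$$
Every configuration of round $r$ can reach $\kappa_r(x)$: undo the timer steps made since $\st s$ was last populated, and then remove the bars. Moreover, if some execution completes round $r$, then its timer steps since $\st s$ was last populated can also be performed from $\kappa_r(x)$.

Call $x$ \emph{sufficient} if, for every $r\leq\ell$, the vector $\kappa_r(x)$ is a configuration from which timer steps can populate $\st f$. This property is upward closed, and it holds for large $x$ by (T1). So it is equivalent to $x\geq n$ for some $n$. After $\ell$ rounds, $x-\ell E$ agents are left in $i$ and $\bar i$, so $n\geq\ell E$.

If $x\geq n$, then from every reachable configuration we can complete all rounds and bar all agents in $i$ and $\st z$. The result is in $S_1$. If $x<n$, let $r$ be the first round for which sufficiency fails. No execution completes round $r$, and every reachable configuration can reach $\kappa_r(x)$. From there, neither $\st e$ nor a barred state is ever populated, so $\kappa_r(x)\in S_0$.
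\end{proof}

\section{Conclusion}

Every counting predicate $(i\geq n)$ needs $\Omega(\log\log n)$ states, with or without a bounded number of leaders, and this is attained for infinitely many $n$. More generally, the largest threshold computable with $d$ states, $\ell\geq1$ leaders and interaction-width less than $m\geq4$ is $\ell\cdot m^{2^{\Theta(d)}}$.

We have not determined the constant hidden in $\Theta(d)$. Our bounds place it between $\frac1{10}$ and $11$, and we have not tried to optimize either. It would also be interesting to know whether forks can shorten other witnesses for Petri nets, such as those for mutual reachability.

\end{document}
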